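\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\wh}{\widehat}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\osc}{\operatorname{Osc}}
\newcommand{\var}{\operatorname{var}}

\begin{document}

\title{Stationary Distribution Convergence for Multiclass FIFO Queueing Networks in Heavy Traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Bramson \cite{Br98} and Williams \cite{Wi98b} showed that the scaled workload of a multiclass FIFO network of Kelly type converges in heavy traffic to a semimartingale reflecting Brownian motion (SRBM). The QNET method uses the stationary distribution of this SRBM in place of that of the network, a step that the process limit does not justify. We prove that the stationary distributions converge, together with their means, under a second moment condition on the interarrival and service times. With $p$ moments, the stationary moments converge up to and including order $p-1$. We also prove a network version of Kingman's bound, uniform over loads and distributions. The results allow non-bottleneck stations, and they hold on an open set of parameters that contains every network of Kelly type and every feedforward network.
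\end{abstract}

\noindent{\it Keywords: Multiclass Queueing Networks; FIFO; Heavy Traffic; Stationary Distribution Convergence}

\section{Introduction}

Networks of first-in, first-out (FIFO) stations are among the oldest models in queueing theory. Such a network is of \emph{Kelly type} if all classes at a station have the same mean service time. With Poisson arrivals and exponential service times, its stationary distribution has product form \cite{Ke79}. For other distributions there is no formula. Harrison and Nguyen \cite{HN90,HN93} therefore proposed the QNET method, which approximates the network by an SRBM built from two moments of the primitives, and reads off mean delays from the stationary distribution of the SRBM. The purpose of this paper is to prove that this steady-state approximation is asymptotically exact.

The corresponding process limit was proved by Peterson \cite{Pe91} for feedforward networks and by Bramson \cite{Br96,Br98} and Williams \cite{Wi98b} for networks of Kelly type; see \cite{CZ00} for other sufficient conditions. Some restriction on the means is needed, since a subcritical FIFO network can be unstable \cite{Br94} and its Brownian model can fail to exist \cite{DW93}. These limit theorems concern bounded intervals of diffusion time, and they do not show that the scaled stationary distributions are tight.

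\emph{We prove convergence of the stationary distributions, and of their means, under the second moment condition used for the process limit.} We also show that the mean number of jobs is at most a constant multiple of the second moments of the primitives divided by $1-\max_j\rho_j$, where $\rho_j$ is the load at station $j$. This extends the form of Kingman's bound \cite{Ki62} to networks. Neither result needs the Kelly condition to hold exactly. Both hold in a neighborhood of it that does not shrink as the loads approach one.

For single-class networks, the interchange of limits is due to Gamarnik and Zeevi \cite{GZ06} and Budhiraja and Lee \cite{BL09}. They use a Lipschitz reflection map to bound the queues in terms of the primitives, and no such map is known for multiclass FIFO networks with feedback. Gurvich \cite{Gu14} treats queue-ratio disciplines. Ye and Yao \cite{YY18} and Braverman, Dai and Miyazawa \cite{BDM25} treat static priorities. These multiclass results assume more than two moments, and they concern disciplines that do not use the order of the classes within a queue. The closest work on FIFO is by Katsuda \cite{Ka10}. He proves stationary convergence for multiclass networks \emph{assuming} tightness, and verifies tightness for a single station. To our knowledge, the problem has remained open for multiclass FIFO networks with several stations and feedback.

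Our starting point is the method that Lee, Ward and Ye \cite{LWY20}, building on \cite{Br98,YY16}, used for the $GI/GI/1+GI$ queue. They obtain an estimate that is uniform in the load by contradiction. They rescale the system by the size of a large state, cut the path into hydrodynamic pieces, and show that the rescaled state drains. They then turn this pathwise statement into a moment bound by comparison with a $GI/GI/1$ queue. A FIFO network has no comparable dominating system, so we use the pathwise statement differently. We show that a network that stays below level $2r$ for long enough, under regular input, ends below level $r$. Iterating this from arbitrarily high levels \emph{downward} bounds the stationary tail by probabilities that involve only random walks. We never need to estimate the queues when the input is irregular. The iteration resembles the compactness method of Avellaneda and Lin \cite{AL87} in elliptic regularity.

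The fluid analysis rests on the entropy function of Bramson \cite{Br96}. We reweight it and add a term that makes its dissipation strict, which allows us to leave the Kelly class. Linear Lyapunov functions for the Skorokhod problem appear in Chen \cite{Ch96}. The required property of the reflection matrix was proved for Kelly networks by Dai and Harrison \cite{DH93}.

Section~\ref{s:model} describes the model and the known results that we use. Section~\ref{s:results} states the main theorems. Section~\ref{s:tail} derives the uniform tail estimate from four deterministic lemmas, and Section~\ref{s:proofs} deduces the theorems. The four lemmas are proved in Section~\ref{s:lemmas}. The Appendix treats other service disciplines.

\medskip
\noindent{\bf Notation and Terminology.} Vectors are columns, $|\cdot|$ is the $\ell^1$ norm, $\one$ is a vector of ones, and vector inequalities are componentwise. A square matrix $N$, not necessarily symmetric, is \emph{positive definite} if $x^\top Nx>0$ for $x\ne0$. Its principal submatrix on an index set $\B$ is $N_\B$. We write $f(s,t]\equiv f(t)-f(s)$ and $\osc(f,I)\equiv\sup_{s,t\in I}|f(t)-f(s)|$. A dot denotes a time derivative. The symbol $\Rightarrow$ denotes weak convergence, in the Skorokhod $J_1$ topology in the case of processes. The constant $\kappa$ may change from line to line.

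\section{The Model and Known Results}\label{s:model}

There are $J$ single-server stations and $K$ job classes. Class $k$ is served at station $j(k)$, and every station serves some class. Let $C$ be the $J\times K$ matrix with $C_{jk}=1$ if $j(k)=j$ and $C_{jk}=0$ otherwise. Each station serves its jobs in order of arrival and idles only when empty. Simultaneous events are processed in a fixed order.

The classes in a nonempty set $\mathcal E$ have renewal exogenous arrivals, with generic interarrival time $u_k>0$ of mean $1/\alpha_k$. We put $\alpha_k=0$ for $k\notin\mathcal E$. Class $k$ has i.i.d.\ service times, distributed as $v_k>0$ with mean $m_k$. After service, a class $l$ job joins class $k$ with probability $P_{lk}$, and leaves with the remaining probability. All these variables are independent. We assume that $P$ has spectral radius less than one and that every class can be reached from $\mathcal E$.

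The structure $(C,P,\mathcal E)$ is fixed, and the parameter $\theta\equiv(\alpha,m)$ ranges over $(0,\infty)^{\mathcal E}\times(0,\infty)^K$. Define
\[
M\equiv\diag(m),\quad Q\equiv(I-P^\top)^{-1},\quad \lambda\equiv Q\alpha>0,\quad \rho\equiv CM\lambda,\quad \eps\equiv\min_j(1-\rho_j),
\]
\[
\Delta\equiv\diag(\lambda)C^\top,\qquad H\equiv CMQ\Delta,\qquad
\zeta\equiv1+\sum_{k\in\mathcal E}\alpha_ku_k+\sum_{k}\frac{v_k}{m_k}.
\]
The distributions of the primitives will enter our bounds only through $\zeta$.

Let $\Theta_0$ be the set of parameters for which there are station weights $c\in(0,\infty)^J$ such that
\begin{equation}\label{e:class}
P\beta\le\beta,\qquad\text{where }\beta_k\equiv c_{j(k)}m_k.
\end{equation}
Networks of Kelly type satisfy \eqref{e:class} with $\beta=\one$, for any routing. Feedforward networks, in which jobs move only to stations of higher index, satisfy it with $c_j=\eta^j$ for small $\eta$. Reentrant lines whose mean service times are nonincreasing along the route satisfy it with $c=\one$.

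\medskip
\noindent{\bf The Markov Process.} An interarrival time is drawn at the preceding arrival, a service time when the service begins, and a routing decision when the service ends. The state $\mathbb X(t)$ consists of the ordered list of classes at each station and the remaining parts of the interarrival and service times in progress. Let $U(t)$ be the largest of these remaining times. Let $Z_k(t)$ be the number of class $k$ jobs, and let $W\equiv CMZ$ be the mean workload. We call the variables drawn after a deterministic time $s$ \emph{fresh at $s$}. They form independent i.i.d.\ sequences, independent of the evolution up to time $s$. A stationary network is taken to be defined for all $t\in\R$.

\medskip
\noindent{\bf Heavy Traffic.} For the limit theorem we consider a sequence of networks indexed by $n$.
\begin{enumerate}
\item[($\mathbb A$1)] For some $p\in[2,\infty)$, the family $\{\zeta_n^p\}$ is uniformly integrable. Moreover, $\var(\alpha_k^nu_k^n)\to\sigma_{u,k}^2$ for $k\in\mathcal E$, and $\var(v_k^n/m_k^n)\to\sigma_{v,k}^2$ for all $k$.
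\item[($\mathbb A$2)] We have $\theta^n\to\theta$, $0<\eps_n\to0$, and $(1-\rho_j^n)/\eps_n\to b_j\in[1,\infty]$ for each $j$. With $\B\equiv\{j:b_j<\infty\}$, the matrix $\Gamma_\B$ is nonsingular.
\end{enumerate}
Here $P_l$ is the $l$th row of $P$ written as a column, $\sigma_{u,k}\equiv0$ for $k\notin\mathcal E$, and
\[
\Gamma\equiv CM\Big[Q\Big(\diag(\alpha_k\sigma_{u,k}^2)+\sum_l\lambda_l\big(\diag(P_l)-P_lP_l^\top\big)\Big)Q^\top+\diag(\lambda_k\sigma_{v,k}^2)\Big]MC^\top .
\]
Quantities without the index $n$ are evaluated at the limit $\theta$. The set $\B$ of bottleneck stations is nonempty. The matrix $\Gamma_\B$ is nonsingular if, for example, each bottleneck serves a class with $\sigma_{v,k}>0$.

\medskip
\noindent{\bf Reflecting Brownian Motion.} Given a square matrix $R$ and a c\`adl\`ag path $x$, a pair $(w,y)$ solves the \emph{Skorokhod problem} if $w=x+Ry\ge0$, the path $y$ is continuous and nondecreasing, and $\int 1_{\{w_j>0\}}\,dy_j=0$ for each $j$. An SRBM with data $(\mu,\Sigma,R)$ is the first component of a solution $(w,y)$ with $y(0)=0$ and $x=w(0)+\xi$. Here $\xi$ is a Brownian motion started at zero, with drift $\mu$ and nonsingular covariance $\Sigma$, whose increments after each time $t$ are independent of $(w,y,\xi)$ up to $t$.

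The matrix $R$ is \emph{completely-$\mathcal S$} if each principal submatrix maps some positive vector to a positive vector. For such $R$ the following facts are known.
\begin{enumerate}
\item[(K1)] There is $\kappa=\kappa(R)$ such that every solution satisfies $\osc(w,I)+\osc(y,I)\le\kappa\osc(x,I)$ on every compact interval $I$ \cite[Theorem 5.1]{Wi98a}.
\item[(K2)] For each initial distribution, the SRBM exists, is unique in law, and is a Markov process \cite{TW93,Wi98a}.
\item[(K3)] If $w(t)\to0$ for every solution with $x(t)=w(0)+\mu t$ and $y(0)=0$, then the SRBM has exactly one stationary distribution \cite[Theorem 2.6]{DuW94}.
\end{enumerate}
Positive definite matrices are completely-$\mathcal S$ \cite[Chapter 3]{CPS92}. Positive definiteness passes to inverses and to principal submatrices. Hence, if $\diag(c)H$ is positive definite for some $c>0$, then every principal submatrix of $H$ has a completely-$\mathcal S$ inverse.

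\medskip
\noindent{\bf The Fluid Model.} Let $I$ be $[0,\infty)$ or $(-\infty,0]$. Given Lipschitz functions $\bar Z\ge0$, $\bar D$ and $\bar Y$, put $\bar A\equiv\bar Z+\bar D$, $\bar W\equiv CM\bar Z$ and $\tau_j(t)\equiv t+\bar W_j(t)$. They form a \emph{fluid solution} on $I$ if
\begin{gather}
\dot{\bar A}=\alpha+P^\top\dot{\bar D},\qquad CM\dot{\bar D}+\dot{\bar Y}=\one,\qquad \dot{\bar Y}\ge0,\qquad \bar W_j\dot{\bar Y}_j=0\quad\text{a.e.\ on }I,\label{e:fluid}\\
\bar D_k(\tau_{j(k)}(t))=\bar A_k(t),\qquad t\in I.\label{e:fifo}
\end{gather}
Here $\bar D_k$ is defined on $I\cup\tau_{j(k)}(I)$ and satisfies $0\le\dot{\bar D}_k\le1/m_k$. From \eqref{e:fluid},
\begin{equation}\label{e:tau}
\dot\tau_j=(CM\dot{\bar A})_j+\dot{\bar Y}_j\ge m_k\dot{\bar A}_k\ge0\qquad\text{whenever }j(k)=j.
\end{equation}
We use the following condition only to guarantee that a stationary distribution exists and is unique.
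\begin{enumerate}
\item[($\mathbb A$3)] For $k\in\mathcal E$, the variable $u_k$ is unbounded, and some convolution power of its law has a nonzero absolutely continuous part.
\end{enumerate}
Dai's stability theorem \cite{Da95}, in the form given in \cite[Theorem 4.16]{Br08}, reads as follows for FIFO networks.
\begin{enumerate}
\item[(K4)] Assume ($\mathbb A$3). If there is $t_0$ such that every fluid solution on $[0,\infty)$ has $\bar Z(t)=0$ for $t\ge t_0|\bar Z(0)|$, then $\mathbb X$ is positive Harris recurrent.
\end{enumerate}

\section{The Existence, Moment and Convergence Results}\label{s:results}

For networks of Kelly type, the left arrow in Figure~\ref{f:diagram} is the theorem of Bramson and Williams, and the top arrow follows from \cite{Br96}. Our main concern is the right arrow.

\begin{figure}[ht]
\[
\begin{array}{ccc}
\eps_nZ^n(t/\eps_n^2)&\xrightarrow{\quad t\to\infty\quad}&\eps_nZ^n(\infty)\\[4pt]
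{\scriptstyle n\to\infty}\Big\downarrow&&\Big\downarrow{\scriptstyle n\to\infty}\\[4pt]
\Delta W^*(t)&\xrightarrow{\quad t\to\infty\quad}&\Delta W^*(\infty)
\end{array}
\]
\caption{\em The two orders of limits, with $W^*$ the Brownian workload.}\label{f:diagram}
\end{figure}

\emph{There is an open set $\Theta\supset\Theta_0$, depending only on $(C,P,\mathcal E)$, for which the following three theorems hold.} It is constructed in Lemma~\ref{l:entropy}.

\begin{theorem}\label{t:exist}\textsc{(Existence)}
If $\theta\in\Theta$, $\eps>0$ and $(\mathbb A3)$ holds, then $\mathbb X$ has a unique stationary distribution.
\end{theorem}

The next two theorems apply to any stationary distribution, whether or not ($\mathbb A$3) holds.

\begin{theorem}\label{t:kingman}\textsc{(Kingman-Type Bound)}
Let $\Theta'\subset\Theta$ be compact and let $p\ge2$. There is a constant $\kappa$, depending only on $(C,P,\mathcal E)$, $\Theta'$ and $p$, such that every stationary network with $\theta\in\Theta'$ and $\eps>0$ satisfies
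\[
\E|Z(0)|^{p-1}\le\kappa\bigg[\Big(\frac{\E\zeta^2}{\eps}\Big)^{p-1}+\frac{\E\zeta^p}{\eps}\bigg].
\]
In particular, for $p=2$ we have $\E|Z(0)|\le2\kappa\,\E\zeta^2/(1-\max_j\rho_j)$.
\end{theorem}

\begin{theorem}\label{t:conv}\textsc{(Stationary Convergence)}
Consider stationary networks satisfying $(\mathbb A1)$ and $(\mathbb A2)$ with $\theta\in\Theta$. Then $R\equiv(H_\B)^{-1}$ exists and is completely-$\mathcal S$, and the SRBM with data $(-Rb_\B,\,R\Gamma_\B R^\top,\,R)$ has a unique stationary distribution. Let $W^*_\B$ be its stationary version, and put $W^*_j\equiv0$ for $j\notin\B$.
\begin{enumerate}
\item[(a)] \textsc{(Distribution)} We have $\eps_nZ^n(\cdot/\eps_n^2)\Rightarrow\Delta W^*(\cdot)$ on $[0,\infty)$. In particular, $\eps_nZ^n(0)\Rightarrow\Delta W^*(0)$.
\item[(b)] \textsc{(Moments)} For every continuous $f$ with $|f(z)|\le\kappa(1+|z|^{p-1})$,
\[
\E f(\eps_nZ^n(0))\to\E f(\Delta W^*(0)).
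\]
\end{enumerate}
\end{theorem}

\begin{remark}\textsc{(Mean Delays)} {\rm
With $p=2$, part (b) gives $\eps_n\E Z_k^n(0)/\lambda_k^n\to\E W^*_{j(k)}(0)$. By Little's law, this is the QNET approximation of the mean time spent in class $k$. The order $p-1$ cannot be increased, since in a $GI/GI/1$ queue a finite stationary moment of order $q$ requires a service time moment of order $q+1$. The return time arguments of \cite{BL09,LWY20} give convergence for orders strictly below $p-1$.}
\end{remark}

\begin{remark}\textsc{(Scope)} {\rm
The constant in Theorem~\ref{t:kingman} comes from a compactness argument and is not explicit. The bound involves the most heavily loaded station. We do not prove that the queue at each station $j$ is of order $1/(1-\rho_j)$.}
\end{remark}

\section{Uniform Tail Estimates}\label{s:tail}

Theorems~\ref{t:kingman} and~\ref{t:conv} both rest on the following estimate.

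\begin{proposition}\label{p:tail}
Let $\Theta'\subset\Theta$ be compact and let $q\ge1$. There is $\kappa$ such that, for every stationary network with $\theta\in\Theta'$ and $\eps>0$, and all $r,y>0$,
\begin{align}
\PP\Big(\sup_{-r/\eps\le t\le0}|Z(t)|>r\Big)&\le\Psi(r)\equiv\kappa\Big(\frac{\E\zeta^2}{\eps r}\Big)^q+\frac{\kappa}{\eps}\,\E\big[\zeta;\,\zeta>r/\kappa\big],\label{e:tail}\\
\PP(U(0)>y)&\le\Psi(r)+\frac{\kappa r}{\eps}\,\PP(\zeta>y/\kappa).\label{e:resid}
\end{align}
\end{proposition}

Integrating \eqref{e:tail} will give the moment bounds. Taking $r$ of order $1/\eps$ will give tightness on whole intervals of diffusion time, and \eqref{e:resid} will show that the remaining times are negligible. We first write the network equations in centered form and state the deterministic lemmas. We then prove the proposition.

\subsection{Centered Representation and Hydrodynamic Scaling}

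For class $k$, let $E_k$ count exogenous arrivals, let $D_k$ count service completions, and let $\Phi_k$ count jobs routed into the class. Let $T_k$ be the cumulative time devoted to class $k$, and let $Y(t)\equiv t\one-CT(t)$ be the cumulative idle time. Only increments of these processes matter. Define $F\equiv(F_u,F_v,F_\phi)$ by
\[
F_u(t)\equiv E(t)-\alpha t,\qquad F_v\equiv D-M^{-1}T,\qquad F_\phi\equiv\Phi-P^\top D.
\]
The balance equation $Z(s,t]=(E+\Phi-D)(s,t]$ gives
\begin{equation}\label{e:flow}
D(s,t]=\lambda(t-s)+Q(F_u+F_\phi-Z)(s,t].
\end{equation}
Multiplying by $CM$, we obtain
\begin{equation}\label{e:work}
CMQ\,Z(s,t]=X(s,t]-(\one-\rho)(t-s)+Y(s,t],\qquad X\equiv CM\big(Q(F_u+F_\phi)-F_v\big).
\end{equation}

By a \emph{path} we mean a deterministic evolution of the network, generated by arbitrary positive interarrival and service times and arbitrary routing decisions, with finitely many events in bounded intervals. The parameter $\theta$ enters only through the centering in $F$.

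A \emph{hydrodynamic sequence} consists of parameters $\theta^n\to\theta$ with $\rho^n\le\one$, positive numbers $r_n,t_n$ with $t_n/r_n\to\infty$, and paths on $[-t_n,0]$ such that
\begin{enumerate}
\item[(i)] $\sup_n\sup_{[-t_n,0]}|Z^n|/r_n<\infty$;
\item[(ii)] $(F^n(t_n\,\cdot)-F^n(0))/r_n$ converges uniformly on $[-1,0]$ to a continuous function.
\end{enumerate}
No relation between $r_n$ and the loads is assumed, and the initial order of the jobs is arbitrary.

Finally, let $h(x)\equiv x\log x-x+1\ge0$. For a fluid solution, put
\[
G_k(t)\equiv\lambda_k\int_t^{\tau_{j(k)}(t)}h\big(\dot{\bar D}_k(s)/\lambda_k\big)\,ds.
\]

\begin{lemma}\label{l:entropy}\textsc{(Strict Entropy Dissipation)}
There is an open set $\Theta\supset\Theta_0$ such that each $\theta\in\Theta$ has the following properties for some $c\in(0,\infty)^J$.
\begin{enumerate}
\item[(a)] The matrix $\diag(c)H$ is positive definite.
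\item[(b)] If $\rho\le\one$, there are constants $\omega_k>0$ and $\gamma>0$ such that, for every fluid solution, the function
\[
V\equiv\sum_k\omega_kG_k+\sum_jc_j(1-\rho_j)\bar W_j
\]
is Lipschitz, satisfies $0\le V\le\kappa|\bar Z|$, and has $\dot V\le-\gamma|\dot{\bar D}-\lambda|^2$ a.e.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:linear}\textsc{(Linear Skorokhod Problem)}
Let $N$ be a square matrix such that $\diag(c)N$ is positive definite for some $c>0$, and let $b\ge0$ be a finite vector. There is $\gamma>0$ with the following property. If $w\ge0$ and $y$ are Lipschitz, with $N\dot w=\dot y-b$ and $w_j\dot y_j=0$ a.e., then $\ell\equiv\sum_jc_jb_jw_j$ is nonincreasing, and $\dot\ell\le-\gamma$ a.e.\ on $\{\ell>0\}$.
\end{lemma}

\begin{lemma}\label{l:ssc}\textsc{(State Space Collapse)}
For a hydrodynamic sequence with $\theta\in\Theta$, and any $a\in(0,1)$,
\[
\sup_{[-at_n,0]}|Z^n-\Delta W^n|/r_n\to0.
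\]
\end{lemma}

\begin{lemma}\label{l:drain}\textsc{(Draining)}
In the setting of Lemma~\ref{l:ssc}, if $t_n(1-\rho_j^n)/r_n\to\infty$ for a station $j$, then
\[
\sup_{[-at_n,0]}W_j^n/r_n\to0.
\]
\end{lemma}

The proofs are in Section~\ref{s:lemmas}. The idea is to look backward from an arbitrary time. On the time scale $r_n$ one sees a bounded fluid solution with an infinite past. By Lemma~\ref{l:entropy} it has already dissipated all its entropy, so the classes are evenly mixed in every queue. This gives Lemma~\ref{l:ssc}, which turns \eqref{e:work} into a Skorokhod problem for $W^n$. Lemma~\ref{l:linear} then empties the stations one at a time, starting with the least loaded.

\subsection{Proof of Proposition~\ref{p:tail}}

The constants below depend only on $(C,P,\mathcal E)$, $\Theta'$ and $q$.

\medskip
\noindent\emph{Step 1: improving a bound by a factor of two.} We claim that there are $L\ge1$ and $\eta\in(0,1]$ such that, for every $\theta\in\Theta'$ with $\eps>0$, every $r>0$, and every path on an interval $I=[t-Lr/\eps,\,t]$,
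\begin{equation}\label{e:onestep}
\sup_I|Z|\le2r\ \text{ and }\ \osc(F,I)\le\eta r\qquad\Longrightarrow\qquad|Z(t)|\le r.
\end{equation}
Otherwise, for each $n$ there is a counterexample with $L=n$ and $\eta=1/n$, and after a shift we may take $t=0$. Along a subsequence, $\theta^n\to\theta\in\Theta'$. The counterexamples then form a hydrodynamic sequence with $t_n=nr_n/\eps_n$, and $t_n(1-\rho_j^n)/r_n\ge n$ for all $j$. Lemma~\ref{l:drain} gives $W^n(0)/r_n\to0$, which contradicts $|Z^n(0)|>r_n$.

Increasing $L$ preserves \eqref{e:onestep}. Under its hypotheses, \eqref{e:flow} shows that class $k$ has at least $(\lambda_kL-\kappa)r$ service completions in $I$. If $k\in\mathcal E$, it also has at least $(\alpha_kL-1)r$ exogenous arrivals. We fix $L$ so that these numbers are positive. The hypotheses of \eqref{e:onestep} then also imply that
\begin{equation}\label{e:renewed}
\text{every interarrival or service time in progress at $t$ was drawn after $t-Lr/\eps$.}
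\end{equation}

\noindent\emph{Step 2: bounding $F$ by random walks.} Let $\kappa_0\ge1$ bound all mean interarrival and service times on $\Theta'$, and their reciprocals. Consider the variables that are fresh at $s$. Divide each interarrival and service time by its mean, and encode the routing decisions by indicators. Let $S_s(N)$ be the largest absolute value of a centered partial sum of at most $N$ initial terms of any one of these sequences.

There is $\kappa_1\ge1$ such that, if $1\le x\le t$ and $N=\lceil\kappa_1t\rceil$, then
\begin{equation}\label{e:Fbound}
U(s)\le x\ \text{ and }\ S_s(N)\le x\qquad\Longrightarrow\qquad\osc(F,[s,s+t])\le\kappa_1x,
\end{equation}
and fewer than $N$ terms of each sequence are drawn in $(s,s+t]$. To see this, note that the first $N-2$ times in any interarrival or service sequence add up to at least $(N-2-x)/\kappa_0$. This exceeds $t$ when $\kappa_1$ is large, which bounds the number of draws. Next, suppose $D_k(s,s']=i$ with $s'\le s+t$. Then $T_k(s,s']$ is at least the sum of the first $(i-1)^+$ fresh service times, and at most $x$ plus the sum of the first $i+1$. Hence
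\[
|i-T_k(s,s']/m_k|\le1+x+\kappa_0x.
\]
The same argument applies to $F_u$. Each coordinate of $F_\phi(s,s']$ is a sum of $K$ centered partial sums. This proves \eqref{e:Fbound}.

\medskip
\noindent\emph{Step 3: descending through the levels.} Put $\delta\equiv\eta/(2\kappa_1)$, $s_r\equiv-Lr/\eps$ and $N_r\equiv\lceil2\kappa_1Lr/\eps\rceil$. Define the events
\[
\mathcal G_r\equiv\Big\{\sup_{[s_r,0]}|Z|\le r,\ \ U(s_r)\le\delta r\Big\},\qquad
\mathcal H_r\equiv\Big\{S_{s_{2r}}(N_r)\le\frac{\delta r}{4\kappa_0}\Big\}.
\]
We claim that, for $r\ge r_0\equiv2\kappa_0/\delta$,
\begin{equation}\label{e:descent}
\mathcal G_{2r}\cap\mathcal H_r\subset\mathcal G_r.
\end{equation}
On the event on the left, \eqref{e:Fbound} with $x=2\delta r$ gives $\osc(F,[s_{2r},0])\le\eta r$. Thus \eqref{e:onestep} applies at every $t\in[s_r,0]$, and $|Z|\le r$ there. By \eqref{e:renewed}, $U(s_r)$ is bounded by one of the first $N_r$ times in a sequence that is fresh at $s_{2r}$. On $\mathcal H_r$, each such time is at most $\kappa_0(1+\delta r/(2\kappa_0))\le\delta r$. This proves \eqref{e:descent}.

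For a fixed stationary network, $\PP(\mathcal G_r)\to1$ as $r\to\infty$. Indeed, the law of $U(s_r)$ does not depend on $r$. Split $[s_r,0]$ into $\lceil4|\alpha|L/\eps\rceil$ equal intervals, a number that does not depend on $r$. On each of them, $|Z|$ is at most its value at the left endpoint plus the number of exogenous arrivals in the interval. The first term has a fixed law. The second is at most $r/2$ with probability tending to one, by stationarity and the renewal law of large numbers. No uniformity is needed in this limit.

Apply \eqref{e:descent} at the levels $r,2r,\dots,2^ir$ and let $i\to\infty$. We obtain
\begin{equation}\label{e:sum}
\PP(\mathcal G_r^c)\le\PP\big((\mathcal G_{2r}\cap\mathcal H_r)^c\big)\le\sum_{i\ge0}\PP(\mathcal H_{2^ir}^c),\qquad r\ge r_0.
\end{equation}

\noindent\emph{Step 4: summing the probabilities.} Consider a random walk with centered i.i.d.\ steps distributed as $\xi$. Let $\psi(y)$ be the probability that its absolute value exceeds $y$ within $N$ steps. Kolmogorov's inequality and the Hoffmann-J{\o}rgensen inequality \cite[Proposition 6.7]{LT91} give
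\[
\psi(y)\le N\E\xi^2/y^2,\qquad\psi(4y)\le\psi(y)^2+N\PP(|\xi|>y).
\]
Iterating the second inequality $\lceil\log_2q\rceil$ times and using $\psi\le1$, we get
\[
\psi(y)\le\kappa(N\E\xi^2/y^2)^q+\kappa N\PP(|\xi|>y/\kappa).
\]
For each sequence in Step 2, $|\xi|$ is stochastically dominated by $\zeta$. Therefore
\[
\PP(\mathcal H_r^c)\le\kappa\Big(\frac{\E\zeta^2}{\eps r}\Big)^q+\frac{\kappa r}{\eps}\,\PP(\zeta>r/\kappa),\qquad r\ge r_0.
\]
Since $\sum_{i\ge0}2^ir\,1_{\{2^ir<\kappa\zeta\}}\le2\kappa\zeta\,1_{\{\zeta>r/\kappa\}}$, the sum in \eqref{e:sum} is at most $\Psi(r)$. As $L\ge1$, this proves \eqref{e:tail} for $r\ge r_0$.

On $\mathcal G_{2r}\cap\mathcal H_r$, Step 3 bounds $U(s_r)$ by the maximum of at most $2KN_r$ variables, each stochastically dominated by $\kappa_0\zeta$. A union bound, \eqref{e:sum} and stationarity give \eqref{e:resid} for $r\ge r_0$. Finally, $\E\zeta^2/\eps\ge1$, so we can enlarge $\kappa$ to make $\Psi(r)\ge1$ for $r<r_0$. \qed

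\section{Proofs of the Main Results (Theorems~\ref{t:exist}--\ref{t:conv})}\label{s:proofs}

\begin{proof}[\bf Proof of Theorem~\ref{t:exist}]
Take a fluid solution on $[0,\infty)$, and let $V$ be as in Lemma~\ref{l:entropy}. Since $\eps>0$, we have $V(t)>0$ exactly when $\bar Z(t)\ne0$. At almost every such time, some station has $(CM\dot{\bar D})_j=1\ge\rho_j+\eps$, so that $|\dot{\bar D}-\lambda|\ge\eps/\max_km_k$. Hence $V$ is nonincreasing, and decreases at least at a fixed rate until it vanishes. Since $V(0)\le\kappa|\bar Z(0)|$, the result follows from (K4).
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:kingman}]
We may assume $\E\zeta^p<\infty$. Write $\E|Z(0)|^{p-1}=(p-1)\int_0^\infty r^{p-2}\,\PP(|Z(0)|>r)\,dr$. Bound the probability by one for $r\le r_*\equiv\E\zeta^2/\eps$, and by \eqref{e:tail} with $q=p$ for $r>r_*$. The result follows from
\[
\int_{r_*}^\infty r^{p-2}(r_*/r)^p\,dr=r_*^{p-1},\qquad
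(p-1)\int_0^\infty r^{p-2}\,\E[\zeta;\zeta>r/\kappa]\,dr=\kappa^{p-1}\E\zeta^p.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:conv}]
By Lemma~\ref{l:entropy}(a), the matrix $R$ exists and is completely-$\mathcal S$. Solutions of the Skorokhod problem for $x(t)=w(0)-Rb_\B t$ are Lipschitz by (K1). Since $b_\B>0$, Lemma~\ref{l:linear} shows that they reach zero and stay there. By (K3), the SRBM has a unique stationary distribution.

After discarding finitely many terms, we may assume that all $\theta^n$ lie in a compact subset of $\Theta$. Put $\wh Z^n(t)\equiv\eps_nZ^n(t/\eps_n^2)$. Define $\wh W^n,\wh F^n,\wh X^n,\wh Y^n$ in the same way, with the last three normalized to vanish at time zero.

\medskip
\noindent{\bf Part (a):} \emph{Stochastic boundedness.} For $q=1$ and $r=x/\eps_n$, Markov's inequality gives $\Psi(r)\le\kappa/x$, uniformly in $n$. By \eqref{e:tail} and stationarity,
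\begin{equation}\label{e:tight}
\Big\{\sup_{[-t,t]}|\wh Z^n|\Big\}_{n\ge1}\ \text{ is tight for every }t>0.
\end{equation}
For $y>0$, \eqref{e:resid} gives
\[
\PP(\eps_nU^n(0)>y)\le\kappa/x+\kappa x\eps_n^{-2}\,\PP\big(\zeta_n>y/(\kappa\eps_n)\big).
\]
The last term tends to zero because $\{\zeta_n^2\}$ is uniformly integrable. Since $x$ is arbitrary, $\eps_nU^n(0)\to0$ in probability.

\smallskip
\emph{The driving process.} Fix $s\in\R$, and form the renewal processes and routing sums of the variables that are fresh at $s/\eps_n^2$. By ($\mathbb A$1), they satisfy the functional central limit theorem for triangular arrays. Up to errors of order $\eps_n(1+U^n(s/\eps_n^2))$, the process $\wh F^n(s,s+\cdot\,]$ is obtained from their centered and scaled versions by time changes. The clocks are elapsed time for arrivals, the increments of $T^n$ for services, and the increments of $D^n$ for routing. The first two clocks are delayed by at most $U^n(s/\eps_n^2)$.

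The increments of $T^n_k$ are bounded by elapsed time, so $\wh F^n(s,s+\cdot\,]$ is stochastically bounded on compact intervals. By \eqref{e:flow} and \eqref{e:tight}, the increments of $\eps_n^2D_k^n$ over $t$ units of diffusion time then converge to $\lambda_kt$. Those of $\eps_n^2T_k^n$ converge to $\lambda_km_kt$. Both limits are locally uniform, in probability. We may therefore replace the clocks by their limits, with an error that vanishes in the same sense.

It follows that $\wh F^n(s,s+\cdot\,]$ converges to a Brownian motion, and that it is asymptotically equal to a function of the fresh variables alone. The three blocks of the limit are independent, with covariance matrices
\[
\diag(\alpha_k\sigma_{u,k}^2),\qquad\diag(\lambda_k\sigma_{v,k}^2),\qquad\sum_l\lambda_l\big(\diag(P_l)-P_lP_l^\top\big).
\]
Thus $\wh X^n$ converges to a driftless Brownian motion with covariance $\Gamma$.

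\smallskip
\emph{State space collapse.} Fix $t>0$. Every subsequence has a further subsequence along which the pair $(\wh F^n|_{[-t,t]},\,\sup_{[-t,t]}|\wh Z^n|)$ converges in law. By Skorokhod's representation theorem we may assume that it converges almost surely. We construct the network paths on the same space from their conditional laws given this pair.

Almost surely, the paths on $[-t/\eps_n^2,t/\eps_n^2]$, shifted to end at zero, form a hydrodynamic sequence with $r_n=1/\eps_n$ and $t_n=2t/\eps_n^2$. Apply Lemmas~\ref{l:ssc} and~\ref{l:drain} with $a=1/2$. Since the subsequence was arbitrary,
\begin{equation}\label{e:ssc}
\sup_{[0,t]}\Big(|\wh Z^n-\Delta\wh W^n|+\sum_{j\notin\B}\wh W_j^n\Big)\to0\quad\text{in probability}.
\end{equation}

\emph{Identification of the limit.} The rows of \eqref{e:work} indexed by $\B$, together with \eqref{e:tight} and \eqref{e:ssc}, give
\[
\wh W_\B^n(t)=\wh W_\B^n(0)+R\big(\wh X_\B^n(t)-b_\B t+e^n(t)\big)+R\wh Y_\B^n(t),
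\]
where $e^n\to0$ locally uniformly in probability. A station idles only when empty, so this is a Skorokhod problem. By (K1) and \eqref{e:tight}, the triples $(\wh W_\B^n,\wh Y_\B^n,\wh X_\B^n)$ are tight, with continuous limit points.

A limit point $(w,y,\xi)$ solves the Skorokhod problem for $w(0)+R(\xi(t)-b_\B t)$. Indeed, if $w_j>0$ on a compact interval, then any uniformly approximating paths are eventually positive there, so $y_j$ is constant there. For each $s\ge0$, the prelimit triple up to time $s$ is independent of the variables that are fresh at $s/\eps_n^2$. Hence $\xi(s,s+\cdot\,]$ is independent of $(w,y,\xi)$ up to time $s$, and $w$ is an SRBM with the stated data.

The process $w$ inherits stationarity, so $w(0)$ has the unique stationary distribution. By (K2), $w$ has the law of $W_\B^*$. Together with \eqref{e:ssc}, this proves (a).

\medskip
\noindent{\bf Part (b):} Integrate \eqref{e:tail} with $q=p$ over $r>x/\eps_n$, as in the proof of Theorem~\ref{t:kingman}. This gives
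\[
\E\big(|\wh Z^n(0)|^{p-1}-x^{p-1}\big)^+\le\frac{\kappa(\E\zeta_n^2)^p}{x}+\kappa\,\eps_n^{p-2}\,\E\big[\zeta_n^p;\,\zeta_n>x/\kappa\big].
\]
By ($\mathbb A$1), the right side tends to zero as $x\to\infty$, uniformly in $n$. Thus $\{|\wh Z^n(0)|^{p-1}\}$ is uniformly integrable, and (b) follows from (a).
\end{proof}

\section{Proofs of Lemmas~\ref{l:entropy}--\ref{l:drain}}\label{s:lemmas}

\begin{proof}[\bf Proof of Lemma~\ref{l:entropy}]
Fix $\theta_0\in\Theta_0$ and weights $c$ as in \eqref{e:class}. We show that (a) and (b) hold with this $c$ on an open neighborhood of $\theta_0$. The set $\Theta$ is the union of these neighborhoods. Throughout, $\beta_k=c_{j(k)}m_k$ is computed from the current parameter $\theta$.

\smallskip
(a) For $x\in\R^J$, put $f\equiv C^\top x$ and define $g$ by $\diag(\lambda)g=Q\diag(\lambda)f$. Equivalently, $\lambda_kf_k=\lambda_kg_k-\sum_l\lambda_lP_{lk}g_l$. Using $\lambda=\alpha+P^\top\lambda$, we find
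\begin{align*}
2x^\top\diag(c)Hx&=2\sum_k\beta_k\lambda_kf_kg_k\\
&=\sum_{l,k}\lambda_lP_{lk}\beta_k(g_k-g_l)^2+\sum_k\big(\alpha_k\beta_k+\lambda_k(\beta-P\beta)_k\big)g_k^2.
\end{align*}
At $\theta_0$ all terms are nonnegative. If they vanish, then $g=0$ on $\mathcal E$, and $g_k=g_l$ whenever $P_{lk}>0$. Every class can be reached from $\mathcal E$, so $g=0$, and then $f=0$ and $x=0$. Thus (a) holds at $\theta_0$, and by continuity near $\theta_0$.

\smallskip
(b) Restrict $\theta$ to a compact neighborhood of $\theta_0$, and suppose that $\rho\le\one$. Put
\[
a_k\equiv\dot{\bar A}_k/\lambda_k,\qquad d_k\equiv\dot{\bar D}_k/\lambda_k,\qquad x_j\equiv\dot\tau_j=1+\dot{\bar W}_j,\qquad \mathcal D\equiv\sum_k\lambda_kh(d_k).
\]
These functions are nonnegative and bounded, uniformly over the neighborhood and over fluid solutions. Consequently $G_k$ is Lipschitz and $0\le G_k\le\kappa\bar W_{j(k)}$. On any bounded subset of $[0,\infty)$,
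\begin{equation}\label{e:quad}
h(x)\le(x-1)^2\le\kappa h(x).
\end{equation}
All relations below hold for almost every $t$.

\smallskip
\emph{One class.} Let $j=j(k)$. Since $\tau_j$ is Lipschitz and nondecreasing,
\[
\int_{\tau_j(s)}^{\tau_j(t)}f(z)\,dz=\int_s^tf(\tau_j(z))\,x_j(z)\,dz
\]
for bounded Borel $f$. Taking $f=d_k$ and using \eqref{e:fifo} gives $a_k=x_j\,d_k(\tau_j)$. Taking $f=h(d_k)$ then gives
\begin{equation}\label{e:Gdot}
\dot G_k=\lambda_k\big(x_jh(a_k/x_j)-h(d_k)\big)=\lambda_k\big(h(a_k)-h(d_k)+e_k\big),
\end{equation}
where $e_k\equiv x_j-1-a_k\log x_j$. When $x_j=0$ we have $a_k=0$ by \eqref{e:tau}, and both $x_jh(a_k/x_j)$ and $a_k\log x_j$ are read as zero.

\smallskip
\emph{One station.} We have
\begin{equation}\label{e:station}
\sum_{k:\,j(k)=j}m_k\lambda_ke_k=-h(x_j)-(1-\rho_j)\dot{\bar W}_j.
\end{equation}
Indeed, on $\{\bar W_j=0\}$ we have $x_j=1$, and both sides vanish. On $\{\bar W_j>0\}$, \eqref{e:tau} gives $x_j=\sum_{k:\,j(k)=j}m_k\lambda_ka_k$, and both sides equal $\rho_j(x_j-1)-x_j\log x_j$.

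\smallskip
\emph{Routing.} By \eqref{e:fluid}, $\lambda_ka_k=\alpha_k+\sum_l\lambda_lP_{lk}d_l$. Thus $a_k$ is a convex combination of $1$ and the $d_l$. Since $h$ is convex and $h(1)=0$,
\begin{equation}\label{e:jensen}
\lambda_kh(a_k)\le\sum_lP_{lk}\lambda_lh(d_l).
\end{equation}
Define $V_0\equiv\sum_k\beta_kG_k+\sum_jc_j(1-\rho_j)\bar W_j$. Combining \eqref{e:Gdot}--\eqref{e:jensen}, we get
\begin{equation}\label{e:V0}
\dot V_0\le\sum_l(P\beta-\beta)_l\,\lambda_lh(d_l)-\sum_jc_jh(x_j).
\end{equation}

\emph{Making the dissipation strict.} Let $\nu\equiv(I-P)^{-1}\one\ge\one$ and $V_1\equiv\sum_k\nu_kG_k$. Since $P\nu-\nu=-\one$, \eqref{e:Gdot} and \eqref{e:jensen} give
\[
\dot V_1\le-\mathcal D+\sum_k\nu_k\lambda_ke_k.
\]
We claim that, with $j=j(k)$,
\[
|e_k|\le\kappa(x_j-1)^2+\kappa|a_k-1|\,|x_j-1|.
\]
For $x_j\ge1/2$, this follows from $e_k=(x_j-1-\log x_j)-(a_k-1)\log x_j$. For $x_j<1/2$, the inequality $a_k\le x_j/(m_k\lambda_k)$ from \eqref{e:tau} shows that $e_k$ is bounded, while $(x_j-1)^2\ge1/4$.

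By \eqref{e:quad} and \eqref{e:jensen}, we have $(a_k-1)^2\le\kappa\mathcal D$ and $(x_j-1)^2\le\kappa h(x_j)$. Young's inequality therefore yields a constant $\kappa_*>0$, uniform over the neighborhood, such that
\begin{equation}\label{e:V1}
\dot V_1\le-\tfrac12\mathcal D+\kappa_*\sum_jc_jh(x_j).
\end{equation}
Since $P\beta\le\beta$ at $\theta_0$, we can shrink the neighborhood so that $P\beta-\beta\le\one/(4\kappa_*)$ on it. Put $V\equiv V_0+V_1/\kappa_*$, which corresponds to $\omega=\beta+\nu/\kappa_*$. By \eqref{e:V0} and \eqref{e:V1}, $\dot V\le-\mathcal D/(4\kappa_*)$. Now (b) follows from \eqref{e:quad}.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{l:linear}]
At almost every time, either $w_j>0$ and $\dot y_j=0$, or $w_j=0$ and $\dot w_j=0$. Hence $\dot w_j\dot y_j=0$, and for some $\gamma_0>0$,
\[
\dot\ell=\sum_jc_j\dot w_j(b_j-\dot y_j)=-\dot w^\top\diag(c)N\dot w\le-\gamma_0|\dot w|^2.
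\]
If $\ell>0$, then some $j$ has $b_j>0$ and $w_j>0$, so that $(N\dot w)_j=-b_j$. This bounds $|\dot w|$ below by a positive constant that depends only on $N$ and $b$.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{l:ssc}]
Take any $s_n\in[-at_n,0]$. It suffices to show that every subsequence has a further subsequence along which $|Z^n(s_n)-\Delta W^n(s_n)|/r_n\to0$. Shift time so that $s_n=0$. The paths are then defined on $[-(1-a)t_n,0]$, and $(1-a)t_n/r_n\to\infty$. By (ii) and $r_n/t_n\to0$,
\begin{equation}\label{e:small}
\osc(F^n,[-tr_n,0])=o(r_n)\qquad\text{for every }t>0.
\end{equation}

\emph{Passing to the limit.} Scale time and space by $r_n$, and normalize the cumulative processes to vanish at zero. Each $T^n_k$ is $1$-Lipschitz. By the Arzel\`a--Ascoli theorem, (i), \eqref{e:flow} and \eqref{e:small}, the scaled triples $(Z^n,D^n,Y^n)$ converge along a subsequence, locally uniformly on $(-\infty,0]$. The limit $(\bar Z,\bar D,\bar Y)$ is Lipschitz, and $\bar Z$ is bounded. The linear relations in \eqref{e:fluid} pass to the limit. If $\bar W_j(t)>0$, then for large $n$ station $j$ is nonempty throughout a fixed neighborhood of the scaled time $t$. Hence $\bar Y_j$ is constant near $t$, and \eqref{e:fluid} holds.

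\smallskip
\emph{The FIFO equation.} Suppose that $\tau_j(t)<0$, and consider the jobs present at station $j$ at time $tr_n$. If they have not all been served by time zero, then the station is busy on $[tr_n,0]$ and completes at most $Z_k^n(tr_n)$ jobs of each of its classes $k$. By \eqref{e:small}, this gives $-tr_n\le W_j^n(tr_n)+o(r_n)$, which is false for large $n$.

So these jobs have all been served at some first time $z_n\in[tr_n,0]$. By the FIFO rule, $D_k^n(tr_n,z_n]=Z_k^n(tr_n)$ whenever $j(k)=j$. The station is busy on $[tr_n,z_n)$, so \eqref{e:small} gives $z_n-tr_n=W_j^n(tr_n)+o(r_n)$. Hence $z_n/r_n\to\tau_j(t)$, and \eqref{e:fifo} holds at $t$.

By \eqref{e:tau}, the rule $\tau_j(t)\mapsto\bar A_k(t)$ defines a nondecreasing $(1/m_k)$-Lipschitz function on $(-\infty,\tau_j(0)]$. We have just shown that it equals $\bar D_k$ on $(-\infty,0)$, and by continuity also at zero. Using it to extend $\bar D_k$, we obtain a fluid solution on $(-\infty,0]$.

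\smallskip
\emph{The limit is in equilibrium.} The function $V$ of Lemma~\ref{l:entropy} is bounded, so
\[
\int_{-\infty}^0|\dot{\bar D}-\lambda|^2\,dt<\infty.
\]
The intervals $[t,\tau_j(t)]$ have bounded length. Thus \eqref{e:quad} gives $G_k(t)\to0$ as $t\to-\infty$. By \eqref{e:fifo} and the Cauchy--Schwarz inequality, we also have
\[
(1-\rho_j)\bar W_j(t)=\sum_{k:\,j(k)=j}m_k\int_t^{\tau_j(t)}(\dot{\bar D}_k-\lambda_k)\,ds\to0\qquad\text{as }t\to-\infty.
\]
So $V$ is nonnegative, nonincreasing, and tends to zero at $-\infty$. It therefore vanishes identically. In particular $G_k(0)=0$, so $\dot{\bar D}_k=\lambda_k$ a.e.\ on $[0,\tau_{j(k)}(0)]$. By \eqref{e:fifo}, $\bar Z_k(0)=\lambda_k\bar W_{j(k)}(0)$. That is, $\bar Z(0)=\Delta\bar W(0)$.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{l:drain}]
Fix $a'\in(a,1)$, and put $w^n(t)\equiv W^n(t_nt)/r_n$ and $b^n\equiv t_n(\one-\rho^n)/r_n\ge0$. By \eqref{e:work} and Lemma~\ref{l:ssc}, with $N=H$,
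\begin{equation}\label{e:sp}
Nw^n(t)=\chi^n(t)-b^nt+y^n(t),\qquad-a'\le t\le0.
\end{equation}
Here $w^n\ge0$ is uniformly bounded, and $\chi^n$ converges uniformly to a continuous function. The function $y^n$ is the scaled idle time plus a constant. It is continuous and nondecreasing, and $y_j^n$ increases only when $w_j^n=0$.

We prove the following statement by induction on the dimension. For any system \eqref{e:sp} with these properties and with $\diag(c)N$ positive definite, $b_j^n\to\infty$ implies that $w_j^n\to0$ uniformly on compact subsets of $(-a',0]$.

It suffices to prove this along a further subsequence of any given subsequence. We may thus assume that a fixed index $i$ maximizes $b_i^n$ for all $n$, and that $b^n/b_i^n\to\bar b$. Then $b_i^n\to\infty$ and $\bar b_i=1$.

Let $s_n$ lie in a compact subset of $(-a',0]$, and consider \eqref{e:sp} at the times $s_n+t/b_i^n$ with $t\le0$. On bounded sets of $t$, the oscillation of $\chi^n$ tends to zero. By (K1) with $R=N^{-1}$, the time-changed $w^n$ and the increments of the time-changed $y^n$ converge locally uniformly along a subsequence. The limits $w,y$ are Lipschitz on $(-\infty,0]$, the function $w$ is bounded, and
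\[
N\dot w=\dot y-\bar b,\qquad w_l\dot y_l=0\ \text{ for all }l,\quad\text{a.e.}
\]
If $\ell=\sum_lc_l\bar b_lw_l$ were positive at zero, Lemma~\ref{l:linear} would give $\ell(-t)\ge\gamma t$ for all $t>0$. This contradicts boundedness. Thus $w_i(0)=0$. Since $s_n$ was arbitrary, $w_i^n\to0$ uniformly on compact subsets of $(-a',0]$.

If $i=j$ we are done, and this covers dimension one. Otherwise, restrict \eqref{e:sp} to $[-a'',0]$ with $a''<a'$, delete its $i$th row, and absorb the terms involving $w_i^n$ into $\chi^n$. The result is a system of the same kind, with a principal submatrix of $N$. The induction hypothesis applies to it, and $a''<a'$ was arbitrary.
\end{proof}

\section*{Appendix: Other Head-of-the-Line Disciplines}

The FIFO rule was used only in the fluid analysis, so the argument also gives a general criterion. Suppose that each nonempty station divides its full effort among the oldest jobs of its classes, in proportions determined by the ordered lists of classes. Preemptive static priorities and head-of-the-line proportional processor sharing are examples. The state now records the remaining service time of each partly served job, and $T_k$ is the cumulative effort given to class $k$.

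\begin{proposition}\label{p:general}
Consider stationary networks under such a discipline, satisfying $(\mathbb A1)$ and $(\mathbb A2)$ with $\B=\{1,\dots,J\}$. Suppose that there is a $K\times J$ matrix $\Delta$ with the following properties.
\begin{enumerate}
\item[(1)] The conclusion of Lemma~\ref{l:ssc} holds for every hydrodynamic sequence with limit $\theta$.
\item[(2)] The matrix $R\equiv(CMQ\Delta)^{-1}$ exists and is completely-$\mathcal S$.
\item[(3)] For some $t_0$, every solution of the Skorokhod problem with $x(t)=w(0)-Rbt$ and $y(0)=0$ has $w(t)=0$ for $t\ge t_0|w(0)|$.
\end{enumerate}
Then the conclusions of Theorem~\ref{t:conv} hold with this $\Delta$ and $R$.
\end{proposition}

Condition (1) is the deterministic form of state space collapse, which Bramson \cite{Br98} derives from uniform convergence of the critical fluid model. Condition (2) is the one used by Williams \cite{Wi98b} for the process limit.

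\begin{proof}[\bf Proof of Proposition~\ref{p:general}]
We first show that \eqref{e:onestep} holds with fixed $L$ and $\eta$ for all $\theta^n$ with $n$ large. Otherwise there are indices $n_i\to\infty$ and counterexamples with $L=i$, $\eta=1/i$, $t=0$ and levels $r_i$. They form a hydrodynamic sequence. Scale space by $r_i$ and time by $r_i/\eps_{n_i}$. By (1), (2), \eqref{e:work} and (K1), a subsequence of the scaled workloads converges to a bounded solution $w$ on $(-\infty,0]$ of the Skorokhod problem with drift $-Rb$. Moreover $|w(0)|\ge\min_km_k>0$. Applying (3) from a time earlier than $-t_0\sup|w|$ gives $w(0)=0$, a contradiction.

The remainder of the proof of Proposition~\ref{p:tail} uses only that each class serves one job at a time, so \eqref{e:tail} and \eqref{e:resid} hold for all large $n$. The proof of Theorem~\ref{t:conv} now applies, with (2), (3) and (1) in place of Lemmas~\ref{l:entropy}(a), \ref{l:linear} and~\ref{l:ssc}. Lemma~\ref{l:drain} is not needed, because every station is a bottleneck.
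\end{proof}

\end{document}
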